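# A short proof of the classification of partial linear spaces with a primitive affine group of rank 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bamberg, Devillers, Fawcett and Praeger classified the finite proper partial linear spaces with a primitive affine automorphism group of rank 3, apart from three families of small groups. Their proof fills most of a 74-page paper and uses many computer calculations. We prove the whole theorem by hand, including the 35 exceptional spaces and their automorphism groups.

## 1. Introduction

A *partial linear space* is a finite set of points with a family of subsets of size at least 2, called lines, such that two points lie on at most one line. It is *proper* if some line has at least three points and some two points are not collinear.

Throughout, $\mathcal S$ is a proper partial linear space on $V=\mathbb F_p^d$, and $G=V{:}H\le\operatorname{Aut}(\mathcal S)$ is primitive of rank 3. Thus $H$ is irreducible and has two orbits on $V^\#=V\setminus\{0\}$: the set $X$ of vectors collinear with $0$, and its complement $Y$. Every line has $k\ge3$ points, and every point lies on $\ell=|X|/(k-1)$ lines. Primitivity gives $\ell\ge2$.

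There are three standard constructions.

- If $F_0$ is a field of scalars with $|F_0|>2$ and $F_0^*X=X$, then $\mathcal A(X,F_0)$ has lines $F_0x+v$, for $x\in X$ and $v\in V$.
- If $V=U\otimes W$ with $U=\mathbb F_q^2$ and $W=\mathbb F_q^m$, $m\ge2$, a *tensor space* has as lines the cosets of all $U\otimes w$ with $w\ne0$, or of all $u\otimes W$ with $u\ne0$.
- The *grid* on $W\oplus W$ has the rows and columns as lines.

**Theorem** ([BDFP, Theorem 1.4]). *One of the following holds.*

*(i) $\mathcal S\cong\mathcal A(X_1,F_0)$, where $X_1$ is an orbit of an irreducible group $H_1$ with two orbits on $V^\#$, and $F_0\subseteq F$. Here $(H_1,F)$ is one of:*

- *a group in class (L), (E), (Q) or (P) of §2, with its field;*
- *the group of all semilinear maps $a\otimes b$ of $U\otimes W$, with $F=\mathbb F_q$;*
- *the normaliser in that group of $F=\mathbb F_{q^2}\subset\operatorname{End}U$ or, for $m=3$, of $F=\mathbb F_{q^3}\subset\operatorname{End}W$;*
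- *$GL_b(F)\wr2$, with its field.*

*(ii) $\mathcal S$ is a tensor space or a grid.*

*(iii) $\mathcal S$ is in Table 1, and $\operatorname{Aut}(\mathcal S)=V{:}\operatorname{Aut}(\mathcal S)_0$.*

*(iv) Either (a) $H\le\Gamma L_1(p^d)$; or (b) $V=W\oplus W$, $H\le\Gamma L_1(|W|)\wr2$ and $X=W^\#\times W^\#$; or (c) $V=\mathbb F_{q^3}^2$, $SL_2(q)\trianglelefteq H\le\Gamma L_2(q^3)$ and $|X|=q(q^3-1)(q^2-1)$.*

The groups in (i) satisfy Hypothesis 3.6 of [BDFP], so (i) implies the conclusion stated there.

**Table 1.** The groups are specified as matrix groups in the proof; a dot denotes any extension. The last column says whether $\mathcal S$ is one of two line orbits of a rank 3 group on a 2-$(p^d,k,1)$ design. "Plane" means that the design is an affine plane.

| $p^d$ | $k$ | $\ell$ | $\operatorname{Aut}(\mathcal S)_0$ | number | design |
|---|---|---|---|---|---|
| $2^8$ | 16 | 9 | $A_9$ | 1 | no |
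| $3^4$ | 6 | 12 | $M_{10}$ | 1 | no |
| $3^5$ | 12 | 12 | $M_{11}$ | 1 | no |
| $3^8$ | 9 | 180 | $2^{1+6}_-.O_6^-(2)$ | 1 | no |
| $3^{12}$ | 27 | 56 | $SL_2(13)\wr2$ | 1 | no |
| $3^{12}$ | 9 | 8190 | $2.G_2(4).2$ | 1 | no |
| $5^6$ | 25 | 315 | $(4\circ2.J_2).2$ | 1 | no |
| $3^4$ | 9 | 5 | $2.S_5^+$ | 1 | nearfield plane |
| $p^4$ | $p^2$ | $p^2-1$ | $(R\wr2){:}D$ | 1 each | nearfield plane |
| $5^4$ | 25 | 10, 16 | $(4\circ2^{1+4}_-).S_5$ | 1 each | plane |
| $5^4$ | 25 | 6, 20 | $(4\circ2.A_6).2$ | 1 each | plane |
| $7^4$ | 49 | 48 | $SL_2(3)^2.12$ | 1 | plane |
| $7^4$ | 49 | 10, 40 | $(6\circ2^{1+4}_-).S_5$ | 1 each | plane |
| $7^4$ | 49 | 20 | $(24\circ SL_2(5)).2$ | 1 | plane |
| $3^8$ | 9 | 20 | $(2^{1+4}_-.S_5)\wr2$ | 1 | yes |
| $3^8$ | 9 | 800 | $\hat N\wr2$, $(\hat N\wr2).2$ | 1 each | yes |
| $3^{12}$ | 9 | 182 | $SL_2(13)\wr2$ | 2 | yes |
| $3^{12}$ | 9 | 66248 | $SL_2(13)\wr2$ | 4 | yes |

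Here $\hat N$ is $2^{1+4}_-.D_{10}$ or $SL_2(5).2^2$. The triple $(p,R,D)$ is one of $(3,Q_8,S_3)$, $(5,SL_2(3),4)$, $(7,2.S_4^-,3)$, $(11,SL_2(3)\times5,2)$, $(23,2.S_4^-\times11,1)$, $(11,SL_2(5),5)$, $(29,SL_2(5)\times7,2)$, $(59,SL_2(5)\times29,1)$.

**Previous work.** The only earlier proof known to me is [BDFP]. It refines Liebeck's list of rank 3 groups and treats the infinite families separately, using explicit matrices and Clifford algebras. It settles small cases, the sporadic groups and most automorphism groups with Magma or GAP. Affine planes and designs had been studied in [Lü, BJ, BMF, Mo].

**What is new** is the proof. The theorem is unchanged, and still rests on the classification of finite simple groups through §2.

- The Lie-type families are handled by a lemma on parabolic subgroups for one orbit, and mainly by long root elements for the other.
- In the tensor and imprimitive classes, multiplicative closure of a line replaces the refined list of groups and the computer searches.
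- The sporadic cases are settled by an index test, fixed spaces and the Klein correspondence.
- The full automorphism groups are read off from the same analysis.

No result proved in [BDFP] is assumed. I borrow from it the elementary observations behind Lemma 1, the final Suzuki calculation, and the use of primitive prime divisors.

## 2. Quoted results

**Fact 1** (Liebeck [Li], with the minor corrections noted in [BDFP, §3]). *The group $H$ lies in one of these classes.*

- (O) $H\le\Gamma L_1(p^d)$.
- (I) $H$ preserves a decomposition $V=W\oplus W$.
- (T) $H$ preserves a decomposition $V=\mathbb F_q^2\otimes\mathbb F_q^m$, $m\ge2$.
- (L) $S\trianglelefteq H\le\Gamma L(V/F)$. Here $S$ is $SU_n(q)$ ($n\ge3$), $\Omega^\pm_{2m}(q)$ ($m\ge3$), $\Omega_4^-(q)$ or $Sz(q)$ ($q\ge8$) on its natural module, $SL_5(q)$ on $\Lambda^2\mathbb F_q^5$, or $Spin_7(q)$ or $Spin_{10}^+(q)$ on a spin module. The field $F$ is $\mathbb F_{q^2}$ in the unitary case and $\mathbb F_q$ otherwise.
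- (E) $H$ normalises $3^{1+2}<SL_3(4)$, $4\circ2^{1+4}_-<GL_4(5)$, $2^{1+4}_-<GL_4(7)$ or $2^{1+6}_-<GL_8(3)$. The orbit lengths are $(27,36)$, $(240,384)$, $(480,1920)$, $(1440,5120)$ respectively.
- (Q) $H$ has a quasisimple normal subgroup $S$ as in Table 2 (§8), absolutely irreducible over $F$ and irreducible over $\mathbb F_p$.
- (P) $d=2$, $F=\mathbb F_p$, and $H$ is $A_4$, $S_4$ or $A_5$ modulo scalars.

I have merged some entries of Liebeck's list. His subfield groups, $SU_2(q)$, $\Omega_4^+(q)$, $A_7<SL_4(4)$, and the normalisers of $D_8$, $Q_8$, $Q_8\circ Q_8$ in degrees $3^4$ and $3^6$ preserve tensor decompositions. The cases $\Omega_2^\pm(q)$, $Sz(2)$, and $d=2$ with cyclic or dihedral projective image lie in (O) or (I).

His remaining entry is $H\le E.S_5$, where $E=2^{1+4}_-<GL_4(3)$. If $H$ is intransitive on the five pairs $\pm s$ of noncentral involutions of $E$, it normalises $\langle-1,s\rangle$ or a $D_8$, so lies in (I) or (T). Otherwise 5 divides $|H|$, and $H\cap E\le\{\pm1\}$ because $E.5$ is transitive on $V^\#$. Then $H$ has a normal subgroup $C_5$, $SL_2(5)$ or $A_5$. The first two give (O) and (Q). The last is impossible, because $2\times S_5$ preserves a quadratic form and so has at least three orbits.

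**Fact 2** (Hering [He]; see [Li, Appendix 1]). *If $T\le GL_n(p)$ is transitive on the nonzero vectors of $W=\mathbb F_p^n$, then $T\le\Gamma L_1(p^n)$ or $T$ has a normal subgroup $T_0$ as follows.*

- (H1) $T_0$ is quasisimple and is $SL_m(q)$, $Sp_m(q)'$, $G_2(q)'$ ($q$ even) or $A_7<SL_4(2)$, on its natural module. These are transitive on $W^\#$, and the stabiliser of $u\ne0$ has fixed space $\mathbb F_qu$.
- (H2) $n=2$, and $T_0=SL_2(3)$ with $p\in\{3,5,7,11,23\}$, or $T_0=SL_2(5)$ with $p\in\{11,19,29,59\}$.
- (H3) $p^n=3^4$ and $T_0=SL_2(5)<SL_2(9)$ or $2^{1+4}_-$; or $p^n=3^6$ and $T=T_0=SL_2(13)$.

**Fact 3** (Dickson, Mitchell and Hartley for $m\le3$; [Ka1, CK] for $m\ge4$). *A subgroup of $P\Gamma L_m(q)$ transitive on 1-spaces and on 2-spaces is of one of these types.*

- *Large:* it contains $PSL_m(q)$, or is $A_7<SL_4(2)$.
- *Singer:* it normalises a field $\mathbb F_{q^m}$ of matrices, and $m\le3$ or $(m,q)=(5,2)$.
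- *Exceptional:* $m=2$, and either $q=p\ge5$ and it is a $p'$-group, or $q=9$ and it is $A_5$ or $S_5$.

**Fact 4** (Kantor [Ka2]). *A linear space with more than one line, line size at least 3 and a 2-transitive affine group is an affine space $AG_b(r)$, the nearfield plane of order 9, Hering's plane of order 27, or one of Hering's two 2-$(3^6,9,1)$ designs. If the group lies in $A\Gamma L_1(F)$, the line through $0,1$ is a subfield.*

The automorphism groups of these spaces are affine. The point stabiliser is $2^{1+4}_-.S_5$ for the nearfield plane and $SL_2(13)$ for Hering's spaces.

**Fact 5** ([PS, Theorem 2]; see [Sk, §2]). *Unless a subdegree is $2(\sqrt{|V|}-1)$, the automorphism group of the orbital graphs of $G$ is affine with socle $V$.*

We also use Zsigmondy's theorem, Dickson's list of subgroups of $PSL_2(q)$, Zassenhaus's list of nearfields, and standard facts about classical groups and extraspecial normalisers [KL]. Subgroup indices, centraliser orders and normalisers for individual simple groups come from the Atlases [At].

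## 3. Two lemmas

Fix $x\in X$. Let $L$ be the line through $0$ and $x$, and put $K=H_L$. The lines through $0$ are the $H$-images of $L$. Conversely, any $H$-invariant family of subgroups partitioning $X$ gives a partial linear space, by taking cosets.

**Lemma 1.**

*(a) Distinct points of $L$ differ by an element of $X$. An element of $G$ mapping two points of $L$ into $L$ fixes $L$. Hence $G_L$ is 2-transitive on $L$, $H_y\le K$ for $y\in L^\#$, and $S_L$ is transitive on $L\cap Sx$ for every $S\le H$.*

*(b) If $g\in H_x$ and $(g-1)V\cap X=\emptyset$, then $g$ fixes $L$ pointwise.*

*(c) Either $L$ is a subgroup and $k^2\le|V|$, or $G_L$ embeds in $H$ with index $|X|/(k(k-1))$. The first holds if some element of $H$ acts as $-1$ on $L$, in particular if $p=2$.*

*(d) If $H\le\Gamma L(V/F)$, $F^*X=X$ and $L\subseteq Fx$, then $\mathcal S=\mathcal A(X,F_0)$ for a subfield $F_0$.*

*Proof.* Part (a) is immediate. In (b), $gy\in L$ for $y\in L$, so $gy-y\in X\cup\{0\}$.

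(c) Suppose $L+v=L$ with $v\ne0$. For $a\in L$, the line $L-a$ contains $0$ and $v$, so equals $L$. Thus $L$ is a subgroup, and $k^2\le|V|$ since $\ell\ge2$. If there is no such $v$, then $G_L$ embeds in $G/V$, and it has order $k(k-1)|H_x|$. Finally, if $-L$ is a line, then $a-L=L$ for each $a\in L^\#$. Composing two such reflections gives a nontrivial translation fixing $L$.

(d) The lines inside $Fx$ form a linear space admitting a 2-transitive subgroup of $A\Gamma L_1(F)$. Apply Fact 4. ∎

In particular, if $-1\in H$ then $L$ is a subgroup, and $k=p$ gives $\mathcal A(X,\mathbb F_p)$. This settles class (P).

The next lemma is a special case of a well-known lemma of Tits.

**Lemma 2.** *Let $S\le GL(V/F)$ be a group of Lie type in characteristic $p$, generated by its $p$-elements. If the stabiliser of $Fx$ is a maximal parabolic subgroup and $y\in Sx\setminus Fx$, then $\langle S_x,S_y\rangle=S$.*

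*Proof.* The stabilisers of $Fx$ and $Fy$ are distinct maximal parabolics, and contain a common Cartan subgroup $D$. They equal $S_xD$ and $S_yD$. So $M=\langle S_x,S_y\rangle$ is normalised by $D$, and $MD=S$. Thus $M$ is normal of $p'$-index, whence $M=S$. ∎

## 4. Class (L)

One orbit of $H$ consists of the highest weight vectors, those fixed by a Sylow $p$-subgroup of $S$. The group $S$ is transitive on it, and its 1-spaces have maximal parabolic stabilisers. We show that $L\subseteq Fx$, with one exception. Lemma 1(d) then gives (i).

If $X$ is the highest weight orbit and $L\not\subseteq Fx$, Lemma 2 gives $S\le K$. Then $\ell=1$, a contradiction. So let $Y$ be the highest weight orbit.

**Unitary groups and $\Omega_{2m}^\pm(q)$, $m\ge3$.** The space $x^\perp$ is spanned by its isotropic 1-spaces, respectively its totally singular 2-spaces. For each such subspace $T$, there is a long root element $g$ with $(g-1)V=T$ and fixed space $T^\perp$. Lemma 1(b) gives $L\subseteq\bigcap T^\perp=Fx$.

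**$SL_5$, $Spin_7$, $Spin_{10}^+$.** Write $x=a+b$ with $a,b\in Y$. By the Bruhat decomposition, $a$ and $b$ are weight vectors for a common split torus. Since $x\notin Y$, their weights differ neither by zero nor by a root. Up to the Weyl group, the weights are
$$\varepsilon_1+\varepsilon_2,\ \varepsilon_3+\varepsilon_4;\qquad \pm\tfrac12(1,1,1);\qquad \tfrac12(1,1,1,1,1),\ \tfrac12(-1,-1,-1,-1,1).$$
Consider the roots $\alpha=\varepsilon_i-\varepsilon_j$ orthogonal to both. No other weight is orthogonal to all these roots. So the corresponding root elements $g_\alpha$ have common fixed space $Fa+Fb$.

The space $(g_\alpha-1)V$ is the sum of the weight spaces with $(\nu,\alpha)>0$. It is the natural module for a Levi factor $SL_3$, $SL_2$ or $SL_4$ respectively, so lies in $Y\cup\{0\}$. Hence $L\subseteq Fa+Fb$ by Lemma 1(b).

The number of choices for $a$ is the parameter $\mu$ of the strongly regular graph defined by $Y$. This is $q^2(q^2+1)$ or $q^3(q^3+1)$ [BV, §§3.3–3.4], which exceeds $q^2$. So two different planes $Fa+Fb$ occur, and $L\subseteq Fx$.

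**$Sz(q)$.** We use the following from [Su]. The fixed spaces of the centres of the Sylow 2-subgroups are 2-dimensional and partition $V^\#$. Any two of these centres generate $S$, and $S$ is transitive on $X$. The stabiliser of such a fixed space $T$ is a Borel subgroup, whose torus acts on $T$ as $\{\operatorname{diag}(s^{1+\theta},s):s\in F^*\}$. Here $\theta\in\operatorname{Aut}F$ satisfies $s^{\theta^2}=s^2$, and the first axis lies in $Y\cup\{0\}$.

Since $S\not\le K$, the subgroup $L$ lies in one such $T$. As $k-1$ is odd, a Hall $2'$-subgroup of $S_L$ is transitive on $L^\#$. After conjugating,
$$L=\{(c_1s^{1+\theta},c_2s):s\in F_0\},$$
where $c_2\neq0$ and $F_0\setminus\{0\}$ is a subgroup of $F^*$. If $c_1\ne0$, additivity gives $(1+s)^{1+\theta}=1+s^{1+\theta}$ on $F_0$. Then $s^\theta=s$, so $s^2=s$ and $k=2$. Hence $c_1=0$ and $L\subseteq Fx$.

**$\Omega_4^-(q)\cong PSL_2(q^2)$.** Here $S_x\cong PSL_2(q)$ has fixed space $Fx$. Also $S_L\ne S$, because $x+a\in Sx$ for singular $a\in x^\perp$. By Dickson's list, either $S_L\le PGL_2(q)$, or $q=3$ and $S_L\cong A_5$. In the first case $S_y=S_x$ for all $y\in L^\#$, so $L\subseteq Fx$.

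In the second case write $V=\{v\in\mathbb F_3^6:\sum v_i=0\}/\langle\mathbf1\rangle$, with $S=A_6$. The $S$-orbits on $X$ are $X_1=\{e_i-e_j: i\ne j\}$ and its image $X_2$ under a similarity. Take $x\in X_1$, so that $S_L$ is the stabiliser of a coordinate $j$. Each $y\in L^\#$ is fixed by an $A_4\le S_L$, so $y=\pm(e_i-e_j)$. Both signs cannot occur, since $(e_i-e_j)+(e_{i'}-e_j)$ is singular for distinct $i,i',j$.

Let $\mathcal D_1$ be the family of translates of $\{e_1,\dots,e_6\}$ lying in $V$. It covers each pair with difference in $X_1$ exactly once. Let $\mathcal D_2$ be the corresponding family for $X_2$. Then $\mathcal S$ is one of the four spaces $\pm\mathcal D_1\cup\pm\mathcal D_2$.

Reflections in vectors of $X_i$ fix $\mathcal D_i$, and the two types of reflection differ by $-1$ modulo $S$. So $O_4^-(3)/S$ permutes the four spaces regularly. The stabiliser of one in the similarity group is therefore a group $A_6.2$ interchanging $X_1$ and $X_2$, so it is $M_{10}$ or $PGL_2(9)$. It is $M_{10}$, because $-1$ is the only involution of $GL_4(3)$ centralising an element of order 5.

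## 5. Class (T)

Let $V=U\otimes W$ over $F=\mathbb F_q$, $q=p^e$, and assume that $H$ is not in (O) or (I). Let $H^\circ$ be the subgroup, of index at most 2, preserving each factor. Let $A$ and $B$ be its images in $P\Gamma L(U)$ and $P\Gamma L(W)$.

The orbits of $H$ are the tensors of rank one and of rank two. There are $q(q^m-1)(q^{m-1}-1)$ of rank two. Both $A$ and $B$ satisfy the hypothesis of Fact 3. They are not both Singer, since $H$ would then normalise $\mathbb F_{q^2}\otimes\mathbb F_{q^m}$, which is a field or a product of two fields. In particular, $H=H^\circ$ if $A$ is Singer.

**Lemma 3.** *Possibly after interchanging the factors when $m=2$, either*

*(α) $H\ge1\otimes S$, where $S=SL(W)$ or $S=A_7<SL_4(2)$; or*

*(β) $m=3$ and $SL(U)\otimes1\trianglelefteq H\le\Gamma L_2(q^3)$.*

*Proof.* Let $m\ge3$. If $B$ is large, its socle is not a section of $A$, so (α) holds. Otherwise $B$ is Singer and $A$ is not, so $q\ge3$ and $m=3$. Then $|H|$ divides $3(q^3-1)|A|$, so $q(q^2-1)$ divides $3|A|$, and $A$ is large. For $q\ge4$, the last term of the derived series of $H$ is $SL(U)\otimes1$. For $q=3$, we have $A=S_4$ and $H\le GL_2(3)\times(13{:}3)$. The 2-elements of $H$ then generate a subgroup of the first factor mapping onto $A$. So (β) holds.

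Let $m=2$, so that $q\ge3$. Suppose $q=p$. A Sylow $p$-subgroup of $H$ fixes no tensor of rank two, whereas $s\otimes t$ fixes one if $s$ and $t$ are both transvections. So $H$ contains, say, $1\otimes t$ for a transvection $t$. Its conjugates generate $1\otimes SL(W)$.

Suppose $e\ge2$. If, say, $B$ is large but (α) fails, the kernel of $H^\circ\to A$ is scalar. Transitivity on the rank one points gives $(q+1)^2\mid2eq(q^2-1)$. Hence $q+1\mid4e$, which is false. If neither group is large, then $q=9$. Since 9 divides $|H|$, the group $H$ has a normal subgroup $A_5\times A_5$ modulo scalars. Its orbits on rank two points are double cosets in $PGL_2(9)$. One has size 60 but not all do, contradicting normality in a transitive group. ∎

### Rank one

A set of rank one tensors whose differences have rank one lies in some $M=U\otimes w$ or $M=u\otimes W$. If $L=M$, then $\mathcal S$ is a tensor space. Suppose $L\ne M$.

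If $H_M$ induces a group containing $SL(M)$, Lemma 2 gives $L\subseteq Fx$. It cannot induce a group containing $A_7<SL_4(2)$, which is 2-transitive on $M^\#$. If $M=u\otimes W$ in case (β), or $M=U\otimes w$ with $A$ Singer, apply Lemma 1(d) over $\mathbb F_{q^3}$ or $\mathbb F_{q^2}$.

This leaves (α) with $M=U\otimes w$ and $A$ not Singer. Since $S$ is transitive on $W^\#$, the group $H_M$ induces the full preimage of $A$ in $\Gamma L(U)$. So we may assume $A$ is exceptional, and $L$ is a subgroup by Lemma 1(c). If $q=p$, then $L=Fx$.

If $q=9$, the induced group contains the transitive group $T=SL_2(5)\circ8$, of order 480. Suppose $L\not\subseteq Fx$. Since $k-1$ divides 80, we have $k=9$, and $T_L$ has order 48 and acts faithfully on $L$. Then $T_L\cong GL_2(3)$, making $S_4$ a section of $A_5$. This contradiction shows $L\subseteq Fx$.

### Rank two

Case (β) is conclusion (iv)(c), so assume (α). Let $x\in U\otimes W_0$, where $\dim W_0=2$.

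First, $L\subseteq U\otimes W_0$. For $S=SL(W)$, apply Lemma 1(b) to the transvections whose axes contain $W_0$. For $S=A_7$, we have $|S_x|=12$, $k\in\{4,8,16\}$ and $|S_L|=12(k-1)$. As $A_7$ has no subgroup of order 84 or 180, we get $k=4$. An element of order 3 in $S_x$ then fixes $L$ pointwise, and its fixed space is $U\otimes W_0$.

Identify $\operatorname{End}U$ with $U\otimes W_0$ by $y\mapsto(y\otimes1)x$. By Lemma 1(c), $L$ is an additive group of matrices containing $1$. Its nonzero elements are invertible, so $k\le q^2$. An element $h\in H^\circ$ that preserves $U\otimes W_0$ and has image $a\in A$ acts by
$$h(y)=aya^{-1}\,h(1).\tag{1}$$
In particular,
$$Ly^{-1}z=L\quad\text{whenever }y,z\in L^\#\text{ lie in one }(1\otimes S)\text{-orbit}.\tag{2}$$

Assume $L\not\subseteq F$. It suffices to show that $F[L]$ is a 2-dimensional algebra normalised by $A$. It is then a field, since otherwise the transitive group $A$ would permute its one or two eigenlines. Lemma 1(d) then applies over $\mathbb F_{q^2}$.

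If $m\ge3$, then $1\otimes S$ is transitive on $X$. By (2), $L$ is a finite division ring, hence a field. If $m=2$ and $q=p$, then $L=F+Fy$ is a field of order $q^2$, and it meets every determinant class. In both cases $H^\circ=(K\cap H^\circ)(1\otimes S)$. So (1) shows that $A$ normalises $L$.

Now let $m=2$ and $e\ge2$. Let $r$ be a primitive prime divisor of $p^{2e}-1$, or let $r=3$ if $q=8$. The $r$-part of $q+1$ does not divide $2e$. It divides $|H_x|$, because $(q+1)^2$ divides $|H|$. So $H^\circ_x$ contains an $F$-linear element $g$ of order $r$.

By (1), $g$ is conjugation by an element of a field $F'\cong\mathbb F_{q^2}$. It is trivial on $F'$, and acts on a complement as right multiplication by some $\zeta\in F'$ of order $r$. Decompose $L=L_1\oplus L_2$ accordingly, with $1\in L_1$.

We claim that $L_2=0$. For $q\ne8$ this follows from $\mathbb F_p(\zeta)=F'$ and $k\le q^2$. If $q=8$ and $L_2\ne0$, then $L\zeta=L$ by (2), so $k\in\{16,64\}$. As $15\nmid|X|$, we get $k=64$. By (2), $L\cap SL_2(8)$ is a group whose order divides 63 and is at least 9. It is therefore cyclic of order 9. It contains $\zeta$, so it spans $F'$ over $\mathbb F_2$, contradicting $L_2\ne0$.

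Thus $F[L]=F'$. Let $I\trianglelefteq H^\circ$ consist of the $F$-linear elements preserving the determinant on $\operatorname{End}U$. Since $I=I_x(1\otimes S)$, the image of $I$ in $A$ normalises $F'$. It therefore has a unique subgroup of order $r$, the image of $\langle g\rangle$. So $A$ normalises that subgroup, and hence $F'$.

## 6. Class (I)

Let $V=W\oplus W$ with $|W|=p^n$, and let $H^\circ$ be the subgroup fixing both summands. Identify the summands by an element of $H\setminus H^\circ$. Then $H^\circ$ induces the same transitive group $T$ on each. The two kernels are $N\times1$ and $1\times N$ for some $N\trianglelefteq T$, and $H^\circ/(N\times N)\cong T/N$.

Write $\tau$ for the coordinate swap. The rows and columns are the maximal cliques of one orbital graph, so $\operatorname{Aut}(\mathcal S)\le\operatorname{Sym}(W)\wr2$.

Suppose $X$ consists of the nonzero vectors on the two axes. Then $L$ lies in an axis, and every row and column carries a copy of one 2-transitive linear space $\mathcal S'$. Clearly $\operatorname{Aut}(\mathcal S)=\operatorname{Aut}(\mathcal S')\wr2$. Fact 4 gives the grid, conclusion (i), or the entries $(p^d,\ell)=(3^8,20)$, $(3^{12},56)$, $(3^{12},182)$.

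Now let $X=W^\#\times W^\#$ and $x=(u,u)$. In view of (iv)(b), we may assume $T$ has a normal subgroup $T_0$ as in Fact 2. The line $L$ projects injectively to each summand. Lemma 1(b) and the orbit length give
$$L\subseteq C_W(N_u)\oplus C_W(N_u),\qquad (p^n-1)^2\ \big|\ 2|T||N|.\tag{3}$$

**Lemma 4.** *We have $T_0\le N$, except that for $p^n=9$ we assert only $Q_8\le N$.*

*Proof.* If $n\ge3$ and $p^n\ne64$, let $r$ be a primitive prime divisor of $p^n-1$. By (3), $N$ contains all Sylow $r$-subgroups of $T$. These generate a group containing $T_0$.

If $p^n=64$ and $T_0\not\le N$, then $N$ centralises $T_0$, so $N\le\mathbb F_q^*$. Now (3) leaves only $T=SL_6(2)$ and $N=1$. The summands are then isomorphic or dual modules, so $H^\circ$ is intransitive on $X$. This is impossible, since $|X|$ is odd.

Let $n=2$. If $N$ is scalar, (3) gives $p=3$, and $H^\circ$ acts on pairs of 1-spaces as a diagonal $S_4$. Its orbits have lengths 4 and 12, contradicting normality. So $N$ is not scalar. It therefore contains $T_0$ if $T_0$ is quasisimple, and $Q_8$ otherwise. For $T_0=SL_2(3)$ and $p\in\{5,11,23\}$, (3) forces $3\mid|N|$, so $T_0\le N$.

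Finally suppose $p=7$ and $Q_8\le N\le Q_8\times3$. Then $T/N$ is $S_3$ or $S_3\times3$. The group $H/(N\times N)$ has Sylow 2-subgroups of order 4. They are not cyclic, because its normal subgroup $S_3$ is a direct factor. But $Q_8\times3$ has two orbits on $W^\#$, and $H$ permutes their four products transitively while interchanging the coordinates. So it induces $C_4$ on them, a contradiction. ∎

Thus $-1\in H$ and $L$ is a subgroup. We may assume $k>p$.

**Case (H1).** By (3), $L\subseteq\mathbb F_qu\oplus\mathbb F_qu$. Identify this with the ring $\mathbb F_q\times\mathbb F_q$. Multiplication by any unit is induced by $T_0\times T_0$, so $L$ is closed under multiplication. Hence $L$ is the graph of an automorphism of a subfield $F_0$. Twist the scalar multiplication on the second summand so that $L=F_0x$. Since $T_0\times T_0$ is still linear and is transitive on $X$, we get $\mathcal S=\mathcal A(X,F_0)$.

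**Case (H2).** Here $k=p^2$, and $N$ is semiregular on $W^\#$ by (3). The lines through $0$ are the graphs of a sharply transitive set $\mathcal G\subseteq GL(W)$ with $N\mathcal GN=\mathcal G$. Adding the rows and columns gives a translation plane. Its automorphisms normalise $V$, so $\operatorname{Aut}(\mathcal S)_0\le GL(W)\wr2$.

Let $\hat T$ be the normaliser of $T_0$ in $GL(W)$. It has order $24(p-1)$ or $60(p-1)$, and $\hat T/T_0$ is cyclic for the listed primes. Let $N$ have $t$ orbits on $W^\#$. For $p=3$ we have $t=1$. Otherwise the cyclic group $H^\circ/(N\times N)$ has orbits of length $t$ on the $t^2$ products of these orbits. Hence $t\le2$.

If $t=1$, then $\mathcal G$ is a coset of $N$, and we may change coordinates to get $\mathcal G=N$.

If $t=2$, then $8\mid(p^2-1)/2$. So $(p,N)$ is $(7,SL_2(3))$ or $(23,SL_2(3)\times11)$. Since $N$ has no subgroup of index 2, each element of $\mathcal G$ normalises $N$. We may therefore take $\mathcal G=N\cup Ng$, where $g\in\hat T$ interchanges the two $N$-orbits. Every such set is sharply transitive. Either it is a group, or $p=7$ and $Ng$ generates $\hat T/N\cong C_6$. The two generators give isomorphic spaces, since $\mathcal Gg^{-1}=N\cup Ng^{-1}$.

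So $\mathcal G$ is one of the eight nearfield groups $R$ listed under Table 1, or is one further set for $p=7$ (Lüneburg's plane). In the latter case put $R=N$.

The map $(a,b)$ sends $\mathcal G$ to $b\mathcal Ga^{-1}$, and $\tau$ sends it to $\mathcal G^{-1}$. Since $R$ is both the left and the right stabiliser of $\mathcal G$, the map $(a,b)$ preserves $\mathcal G$ exactly when $a,b\in\hat T$ and $aR=bR$. Thus $\operatorname{Aut}(\mathcal S)_0$ is $(R\wr2){:}\hat T_u$ in the nearfield cases. In the last case it is $(N\times N)\langle(1,g)\tau\rangle=SL_2(3)^2.12$. All these groups have two orbits on $V^\#$.

**Case (H3).** The group $(T_0)_u$ has order 2 if $T_0=2^{1+4}_-$, and order 3 otherwise. Its fixed space $C$ has order 9, and the $T$-images of $C$ partition $W^\#$. The stabiliser of $C$ in $T_0$ induces $Q_8$ on $C$, except that $SL_2(5)$ induces the subgroup $C_4<\mathbb F_9^*$. For $SL_2(13)$ these claims follow because the Sylow 3-normaliser, dicyclic of order 24, is transitive on $C^\#$.

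By (3), $k=9$, and the lines through $0$ in $C\oplus C$ are the graphs of a sharply transitive set $\mathcal G\subset GL(C)$. It is invariant under left and right multiplication by the group induced by $T_0$. If that group is $Q_8$, then $\mathcal G$ is a coset of $Q_8$.

Otherwise $\mathcal G=C_4g_1\cup C_4g_2$, where $g_2g_1^{-1}$ interchanges the two $C_4$-orbits on $C^\#$. The elements of $GL_2(3)$ that do so lie in $Q_8$ or $\mathbb F_9^*$. If $\mathcal G=\mathbb F_9^*g_1$, right invariance shows that $g_1$ is semilinear, and twisting as in (H1) gives $\mathcal A(X,\mathbb F_9)$. So we may assume that $\mathcal G$ is an element $\alpha$ of $GL(C)/Q_8\cong S_3$.

Suppose $T_0=E=2^{1+4}_-$. The stabiliser of $C$ in $E.S_5$ induces the natural surjection $S_4\to S_3=GL(C)/Q_8$, by Witt's lemma for $O_4^-(2)\cong S_5$. Since $N_u$ is trivial on $C$, the group $N/E$ does not contain $A_5$. Its order is divisible by 5, so $T$ normalises a subgroup $T_1=E.5$ of $N$. In the other cases put $T_1=T_0$.

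The normaliser $\hat T$ of $T_1$ in $GL(W)$ is
$$SL_2(13),\qquad (SL_2(5)\circ8).2,\qquad\text{or}\qquad E.AGL_1(5).$$
Since $T_1$ is transitive on the images of $C$, the action on $C$ defines a homomorphism $\phi:\hat T\to S_3$ that is trivial on $T_1$. Its image $\Phi$ has order 1, 2, 2 respectively. Its kernel $\hat N$ is $SL_2(13)$, $SL_2(5).2^2$ or $E.D_{10}$, and is transitive on $W^\#$.

For each $\alpha$, the $(T_1\times T_1)$-images of its eight graphs partition $X$. They define a space $\mathcal S_\alpha$, and $\mathcal S$ is one of these. An element $(a,b)\in\hat T^2$ replaces $\alpha$ by $\phi(b)\alpha\phi(a)^{-1}$, and $\tau$ replaces it by $\alpha^{-1}$. Hence the possibilities up to $\hat T\wr2$ are the self-inverse double cosets $\Phi\alpha\Phi$. For $\Phi=1$ there are four, each with stabiliser $\hat N\wr2$. For $|\Phi|=2$ there are two, with stabilisers $(\hat N\wr2).2$ and $\hat N\wr2$.

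These are the full groups. The projections of the lines to $W$ form a linear space as in Fact 4, so $\operatorname{Aut}(\mathcal S_\alpha)_0\le GL(W)\wr2$. Apply this section to that group. Case (H1) is excluded, since $\mathcal G$ is not a coset of a cyclic group. So we are in (H3), with the same $T_1$. An isomorphism fixing $0$ between two spaces $\mathcal S_\alpha$ therefore normalises $V$ and $T_1\times T_1$, and lies in $\hat T\wr2$. This gives the numbers in Table 1.

## 7. Class (E)

In this section and the next, $\hat H$ is the normaliser in $GL(V)$ of the subgroup named in Fact 1. By Fact 2 it has the same orbits as $H$, except for $2.A_5$ in degree $3^4$. We find the stabiliser of each space in $\hat H$. Section 9 shows that it is the full group.

### Degree $2^6$

Let $R=3^{1+2}$, so that $\hat H=R.GL_2(3)$. Here $k=4$, since $k\le8$ and $k-1$ divides $|X|$. The normaliser of a subgroup of order 9 in $R$ is monomial, so has at least three orbits. Since 27 divides $|H|$, it follows that $R\le H$.

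If $R_x\ne1$, an element of order 3 in $SL_3(4)$ fixes $L$ pointwise, so $L=\mathbb F_4x$. Otherwise $R$ is regular on $X$ and $|R_L|=3$. Then $H=RH_x$ normalises $R_LZ(R)$. So $R_L=Z(R)$, and again $L=\mathbb F_4x$.

### Degrees $5^4$ and $7^4$

Let $E=2^{1+4}_-$. Modulo scalars, $\hat H$ is $2^4.S_6$ or $2^4.S_5$, and $H$ has order divisible by 480 or 320 respectively. So $H$ meets $2^4$ nontrivially. It contains $2^4$, because an element of order 5 is irreducible on that group. Thus $-1\in H$. We may replace $H$ by $H\mathbb F_p^*\ge E$ and assume $k=p^2$.

The group $E$ is the preimage in $Sp_4=Spin_5$ of the diagonal subgroup of $SO_5$. So the Klein correspondence identifies the 2-spaces of $V$ with the projective points satisfying
$$y_0^2=y_1^2+\dots+y_5^2,$$
with $E$ acting by even sign changes. Two 2-spaces meet nontrivially exactly when their points are orthogonal. The group $\hat H$ is monomial, and the stabiliser of the coordinate $y_0$ is $N(E)=(E\mathbb F_p^*).S_5$.

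Let $\bar H$ be the permutation group that $H$ induces on coordinates. For the point representing $L$, put $z=(-y_0^2:y_1^2:\dots:y_5^2)$, and let $w\ge2$ be the size of its support. Its $E$-orbit has length $2^{\min(w,5)-1}$. Hence
$$\ell=2^{\min(w,5)-1}c,$$
where $c$ is a multiple of the length of the $\bar H$-orbit of $z$.

*Let $p=5$.* Then 15 divides $|\bar H|$. So $\bar H$ contains an $A_5$, and either is 2-transitive or fixes a coordinate. After conjugating, we may call a fixed coordinate $y_0$.

If $\ell=10$, then $w=2$ and $c=5$. So $\bar H$ fixes $y_0$ and the points are $(1,\pm e_i)$. If $\ell=16$, an element of order 5 fixes one of the supports, so $w\ge5$ and $c=1$. Then $z$ is constant on the orbits of $A_5$ and has sum zero, which forces $z=(0:1:1:1:1:1)$. So $\bar H$ fixes $y_0$ and the points are $(0,\pm1,\dots,\pm1)$.

*Let $p=7$.* Then 20 divides $|\bar H|$, so $\bar H$ is 2-transitive on $y_1,\dots,y_5$. If $w=2$, the points are $(1,\pm e_i)$, since $-1$ is a nonsquare. Otherwise $\ell=40$, and the support is $\{0,i,j\}$, or three or four of $1,\dots,5$. In each case $c$ equals the number of such supports, so the stabiliser of the support fixes $z$. Its 2-elements fix $z$ as a vector, since the group $\{1,2,4\}$ of squares has odd order.

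On four of $1,\dots,5$, the entries of $z$ would then be equal, contradicting $\sum z_i=0$. On three of them, they would be $1,2,4$ in some order, yet an involution interchanges two. So the support is $\{0,i,j\}$, and the points are $(1,\pm2e_i\pm2e_j)$.

Conversely, these $10+16$ and $10+40$ points are pairwise nonorthogonal, and each of the four sets is $N(E)$-invariant. They give the four entries of Table 1, in the planes of Walker and of Mason and Ostrom.

### Degree $3^8$

Let $E=2^{1+6}_-$, $\bar E=E/\{\pm1\}$ and $\Omega=\Omega_6^-(2)$. Each of the 45 totally singular 2-spaces of $\bar E$ lifts to four four-groups. Their fixed spaces have dimension 2 and form a direct decomposition of $V$. The resulting 180 fixed spaces partition the orbit of length 1440, and give the entry of Table 1. On the other orbit $E$ is semiregular, since its 54 noncentral involutions fix at most $54\cdot80<5120$ nonzero vectors.

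Thus $H$ is transitive on the 45 subspaces. The only maximal subgroup of $\Omega$ with order divisible by 45 is $S_6$, which is intransitive on them. So $H$ induces at least $\Omega$ on $\bar E$. Since $2^{10}$ divides $|H|$, irreducibility of $\bar E$ gives $E\le H$. We may assume $k>3$.

As $\Omega$ has no proper subgroup of index below 27, $H$ is primitive on the 45 or 40 orbits of $E$ on $X$. So either $KE=H$, or $E_L$ is transitive on $L^\#$.

Suppose $KE=H$. Then $E_L=\{\pm1\}$, so a copy of $\Omega$ acts on $E$. The stabiliser $2^4{:}A_5$ of a singular vector of $\bar E$ is perfect, so fixes both its lifts. Hence the noncentral involutions form two orbits $\pm\mathcal C$. The product of the three members of $\mathcal C$ over a totally singular 2-space is constant, and we choose the sign so that it is $1$. Then $\mathcal C$ is closed under products of distinct commuting elements.

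Take $a,b,c,d\in\mathcal C$ with $\langle a,b\rangle\circ\langle c,d\rangle=D_8\circ D_8$. Both $(ac)(bd)=abcd$ and $(ad)(bc)=-abcd$ lie in $\mathcal C$, a contradiction. (This is the Mermin–Peres square.)

So $E_L$ is transitive on $L^\#$. If $|X|=1440$, the subgroup $L$ lies in the union of four independent fixed spaces, so is one of them. If $|X|=5120$, then $E_L$ is regular on $L^\#$, so $E_L\cong Q_8$. As $E_L\trianglelefteq E$, it depends only on the $E$-orbit of $x$, and has at most 40 conjugates. But $\Omega$ is transitive on the 120 anisotropic 2-spaces of $\bar E$, a contradiction.

## 8. Class (Q)

Except for $M_{11}$, we have $-1\in S$, so $L$ is a subgroup. We may assume $k=p^j$ with $2\le j\le d/2$. Table 2 lists the resulting integers $\ell=|X|/(k-1)$, with semicolons separating the two orbits.

The *index test* says that $|S:S_L|>1$ divides $\ell$. If $F=\mathbb F_p$ and $|\operatorname{Out}(S/Z(S))|\le2$, this index is $\ell$ or $\ell/2$.

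**Table 2.**

| $S$ | $V$ over $F$ | orbit lengths | possible $\ell$ | least indices of maximal subgroups |
|---|---|---|---|---|
| $2.A_5$ | $\mathbb F_9^2$ | 40; 40 | 5; 5 | 5, 6, 10 |
| $2.A_5$ | $\mathbb F_{49}^2$ | 960; 1440 | 20; 30 | as above |
| $3.A_6$ | $\mathbb F_4^3$ | 18; 45 | 6; 15 | 6, 10, 15 |
| $2.A_6$ | $\mathbb F_5^4$ | 144; 480 | 6; 20 | as above |
| $2.A_7$ | $\mathbb F_7^4$ | 720; 1680 | 15; 35 | 7, 15, 21, 35 |
| $A_9$ | $\mathbb F_2^8$ | 120; 135 | 40, 8; 45, 9 | 9, 36 |
| $A_{10}$ | $\mathbb F_2^8$ | 45; 210 | 15, 3; 70, 30, 14 | 10, 45 |
| $L_2(17)$ | $\mathbb F_2^8$ | 102; 153 | 34; 51 | 18 |
| $2.L_3(4)$ | $\mathbb F_3^6$ | 224; 504 | 28; 63 | 21, 56 |
| $2.U_4(2)$ | $\mathbb F_7^4$ | 240; 2160 | 5; 45 | 27, 36, 40, 45 |
| $M_{11}$ | $\mathbb F_3^5$ | 22; 220 or 110; 132 | none | 11, 12 |
| $M_{24}$ | $\mathbb F_2^{11}$ | 276; 1771 or 759; 1288 | 92; 253 or 253; 184 | 24 |
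| $J_2$ | $\mathbb F_4^6$ | 1575; 2520 | 525, 225, 105, 25; 840, 360, 168, 40 | 100, 280, 315, 525, 840 |
| $2.J_2$ | $\mathbb F_5^6$ | 7560; 8064 | 315; 336 | as above |
| $2.G_2(4)$ | $\mathbb F_3^{12}$ | 65520; 465920 | 8190, 2520, 819, 90; 58240, 17920, 5824, 640 | 416, 1365, 2016, 2080, 20800 |
| $2.Suz$ | $\mathbb F_3^{12}$ | as above | as above | 1782, 22880, 32760 |

The test eliminates $L_2(17)$, $M_{24}$ and $2.Suz$. It also eliminates $A_{10}$, since $A_9$ has no subgroup of index 3 or 7.

### Other groups giving no exception

**$3.A_6$ and $J_2$.** Here $k=4$, so $O^2(S_y)$ is the same group for all $y\in L^\#$. It is nontrivial, since 3 divides $|S_x|$. For $3.A_6<SL_3(4)$, an element of order 3 has fixed space of dimension at most 1, so $L=Fx$. The group $J_2$ is primitive on the 525 or 840 $F$-points in $X$, by its subgroup indices. The stabiliser of $Fy$ is therefore $N_S(O^2(S_y))$, and it determines $Fy$. Again $L=Fx$.

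**$2.L_3(4)<\Omega_6^-(3)$.** The test leaves $|X|=504$, with $S_L$ insoluble of index 21. But $X$ consists of the nonsingular vectors, so $L$ is anisotropic. Its stabiliser $O_2^-(3)\times O_4^+(3)$ is soluble, a contradiction.

**$2.U_4(2)=Sp_4(3)$.** Here $S_L=SL_2(3)\wr2$. The central involutions of the two factors are conjugate and have product $-1$. So each has determinant $-1$ on $L$. This is impossible, as they lie in $S_L'$.

**$2.A_7$.** Let $B$ be the preimage of the stabiliser of a 3-set, and let $c\in B$ be the lift of order 3 of the corresponding 3-cycle. Then $c$ centralises an $SL_2(3)\le B$ containing $-1$, and is inverted in $B$. If $B$ fixed a 2-space, Schur's lemma would make $c$ scalar, hence trivial, on that space and on the quotient. So $B$ fixes no 2-space. This excludes $\ell=35$, and shows that the even-dimensional space $C_V(c)$ is zero.

If $\ell=15$, then $S_L=SL_2(7)$ acts naturally on $L$ and $V/L$. So the other class of elements of order 3 is also fixed-point-free. But a group $3^2$ cannot act fixed-point-freely.

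### Groups giving exceptions

**$A_9$.** The test gives $\ell=9$ and $S_L=A_8$. The subgroup $S_x=AGL_3(2)$ lies in only one $A_8$, so $L$ is unique. It exists, because $A_9=\hat H$ preserves a partition of the 135 singular vectors into nine 4-spaces [Dy].

**$M_{11}$.** If $L$ is a subgroup, then $k=3$. Otherwise $H=S$, since $\hat H=2\times S$, and Lemma 1(c) gives
$$(|X|,k)\in\{(220,5),(220,11),(110,11),(132,3),(132,4),(132,12)\}.$$
There is no subgroup of index 2. The subgroups $M_{10}$ and $A_6$, of index 11 and 22, have no transitive action of degree 3, 4 or 5. In the case $(110,11)$, the group $G_L\cong M_{11}$ fixes the centroid of $L$. It is then a point stabiliser with an orbit of length 11, which is impossible.

So $k=12$, and $H_x$ is a two-point stabiliser in the 3-transitive action of degree 12. It lies in just two subgroups of index 12. Hence the only possible spaces are $\mathcal S$ and $-\mathcal S\ne\mathcal S$.

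For existence, let $M_{11}$ permute the coordinates of an extended ternary Golay code $\mathcal C$ containing $\mathbf1$. In $V=\mathbf1^\perp/\mathcal C$, the 132 vectors $e_i-e_j$ are distinct, so this is the required module. Take as lines the translates of $\{e_1,\dots,e_{12}\}$ lying in $V$.

**$2.A_6<Sp_4(5)$.** Here $\Lambda^2V$ is the sum of the trivial and the deleted permutation module. The Klein quadric is $y_0^2=v\cdot v$, where $v\in\mathbb F_5^6$ and $\sum v_i=0$. The relative scaling is forced, since the quadric has plus type.

If $\ell=6$, an $A_5$ fixes the vector $(y_0,v)$ representing $L$. So $y_0=0$, and $v=(0,1,1,1,1,1)$ up to scaling and permutation. If $\ell=20$, a Sylow 3-subgroup fixes it. So we may take $y_0=1$, with $v$ a permutation of $(1,1,1,-1,-1,-1)$.

These sets of 6 and 20 points are $\hat H$-invariant, by their description as fixed points. All 26 points are pairwise nonorthogonal, so they give a plane (due to Hering and Walker).

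**$2.A_5$.** Here $F=\mathbb F_{p^2}$, $\hat H=(SF^*).2$ and $k=p^2$. We may assume $L\ne Fx$, so that $L$ spans $V$ over $F$. The group $F^*/\mathbb F_p^*$ is semiregular on such subspaces.

Put $Z=H\cap F^*$. If $p=3$, then $\ell=5$, so $Z=\mathbb F_3^*$. If $p=7$, then $2880$ divides $|H|$, so $|\hat H:H|\le2$. Thus $|Z:\mathbb F_7^*|$ is 4 or 8, and it divides $\ell$. So $\ell=20$ and $Z$ is the group of squares.

In both cases $Z$ has five orbits on the lines through $0$. An element of order 5 permutes them cyclically, since $5\nmid|GL_2(p)|$. The stabiliser $B\cong SL_2(3)$ in $S$ of the orbit containing $L$ fixes $L$, since $B$ has no quotient of order 2.

As an $\mathbb F_pB$-module, $V$ is the sum of two copies of an absolutely irreducible module. So its $p+1$ proper nonzero submodules are the spaces $\lambda L$ with $\lambda\in F^*$. Hence the candidate line families are permuted regularly by $F^*/Z$. Each has stabiliser $H_1=(SZ).2$ in $\hat H$.

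For $p=3$, the five subspaces of a family cover a nonempty $S$-invariant set of at most 40 nonzero vectors. So they partition an orbit. A line stabiliser in $H_1$ acts faithfully on its line as $GL_2(3)$, so $H_1=2.S_5^+$. Families on the two orbits together give a translation plane with $S$-orbits $5+5$ at infinity. It is not Desarguesian, so it is the nearfield plane, the only other translation plane of order 9.

For $p=7$, the group $SF^*$ is transitive on both $X$ and $Y$. So every nonzero vector is fixed by a 2-element $h\in\hat H$ that is not $F$-linear. After conjugation, $h$ normalises $B$, and acts on $V=L\otimes F$ as $g\otimes(s\mapsto\lambda s^7)$. Here $g\in SL_2(7)$ has order 4 or 8. Since $h^2=\lambda^8g^2$ has eigenvalue 1, we get $g^2=\lambda^8=-1$. So $\lambda$ is a nonsquare and $h\notin H_1$.

Thus $H_1$ is transitive on $X$ and $Y$. By counting, the 20 subspaces partition $X$. Together with the 30 $F$-lines in $Y$, they give Korchmáros's plane.

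**$2.J_2<Sp_6(5)$.** The test gives $\ell=315$. So $S_L=2.(2^{1+4}{:}A_5)$ is the centraliser of an involution, whose eigenspaces have dimensions 2 and 4. If the latter were reducible, all composition factors of $V$ under $S_L$ would have dimension at most 2. Then $S_L$ would embed in a product of groups $GL_2(5)$, which is impossible because it has a chief factor $2^4$. Hence $L$ is the 2-dimensional eigenspace.

Conversely, these 315 eigenspaces cover a nonempty $\hat H$-invariant set of at most 7560 nonzero vectors. So they partition $X$, as was observed in [Li].

**$2.G_2(4)$.** Neither $J_2$ nor $L_3(4)$ has a proper subgroup of index dividing 140. So the test leaves only $|X|=65520$ and $k=9$. Let $Q$ be generated by the elements of order 5 in $S_x$, and put $C=C_V(Q)$. Since $5\nmid|GL_2(3)|$, we have $L\subseteq C$.

The order of $S_x$ is $2^9\cdot15$ or $2^{10}\cdot15$. A subgroup of order 5 has normaliser of order 1200 in $S$. The Frattini argument therefore gives $32\mid|Q|$. But $32\nmid|S_y|$ for $y\in Y$, so $C^\#\subseteq X$.

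For $y\in C^\#$, the elements of order 5 in $S_y$ generate a conjugate of $Q$ containing $Q$, hence $Q$ itself. So the images of $C$ form an $\hat H$-invariant partition of $X$. The index test gives $|C|\le9$, which proves uniqueness.

For existence we show $C\ne\langle x\rangle$. The group $S_{\langle x\rangle}$ has index 32760 or 16380. So it has index 24 or 12 in a parabolic subgroup $P$. Put $O=O_2(P)$, so that $P/O\cong3\times A_5$. The $O$-orbit of $\langle x\rangle$ has length dividing 8.

Let $g\in S_x$ have order 5. By Glauberman's lemma on coprime action, its fixed points in this orbit form one $C_O(g)$-orbit. Their number is thus a power of 2 congruent to the orbit length modulo 5. So $g$ fixes them all, and $Ox\subseteq C$.

If $C=\langle x\rangle$, then $O\le S_{\langle x\rangle}=N_S(Q)$, and this group is self-normalising. But its image in $3\times A_5$ has order 15, and so is not self-normalising. Hence $|C|=9$.

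## 9. The remaining entries of Table 1

**Full automorphism groups.** Class (I) was completed in §6. Let $\mathcal S$ be an exception from §4, §7 or §8. By Fact 5, $\operatorname{Aut}(\mathcal S)=V{:}H^*$, where $H^*$ has orbits $X$ and $Y$. The stabiliser already found contains a perfect irreducible subgroup $S^*$. So $H^*$ is not in (O) or (I).

A subdegree of the form $(q+1)(q^m-1)$, with $q^{2m}=|V|$, occurs only for $2.A_6$ in degree $5^4$. Since $A_6$ is not a section of $GL_2(5)\wr2$, the group $H^*$ is not in (T).

Any field normalised by $H^*$ commutes with $S^*$, and in each exception $L\not\subseteq\operatorname{End}_{S^*}(V)x$. So §§4, 7 and 8, applied to $H^*$, return an exceptional space with the same $(p^d,k,\ell)$. These parameters determine the entry. Thus $H^*$ has at most the order of the stabiliser found, and equals it.

**Designs.** The planes were constructed above. The entries marked "yes" arise by joining $\mathcal S_\alpha$ to a space of §6 with $k=9$ on the axes, both invariant under $\hat N\wr2$.

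In the seven entries marked "no", $|V|$ does not divide $|H^*|$. A rank 3 subgroup of $\operatorname{Aut}(\mathcal S)$ is primitive and meets $V$ nontrivially, so has the form $V{:}H$. We must exclude an $H$-invariant space of line size $k$ on $Y$.

- For $k=6$ and $k=12$, use Lemma 1(c): $k(k-1)$ does not divide $|Y|$.
- For $A_9$, the orbit $Y$ consists of nonsingular vectors, and there is no anisotropic 4-space.
- Degree $3^8$ is covered by §7.
- For $SL_2(13)\wr2$, the transitive group $T$ is all of $SL_2(13)$. So §6 gives line size at most 9 on $Y$.
- For $2.J_2$ and $2.G_2(4)$, the order of $H$ is divisible by 35 and by $5\cdot7\cdot13$ respectively. No maximal subgroup of $S$ has such an order, so $H\ge S$ and §8 applies.

This completes the proof of the theorem. ∎
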